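\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the rank one eigenvalue placement theorem for regular matrix pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gernandt and Trunk showed that a rank one perturbation of a regular matrix pencil $sE-A$ can remove a longest Jordan chain at every eigenvalue and place the released eigenvalues anywhere in $\C\cup\{\infty\}$. We give a short proof of this theorem. It consists in dividing out, one after another, the zeros of a single scalar function $w^*(sE-A)^{-1}u$ by means of the resolvent identity. The same argument covers multiple eigenvalues, the eigenvalue $\infty$ and real pencils.
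\end{abstract}

\section{Introduction}
Let $E,A\in\C^{n\times n}$, $n\geq1$, and let the matrix pencil
\[
\Ac(s):=sE-A
\]
be \textit{regular}, that is, $\det\Ac(s)$ does not vanish identically. With $\Ac(\infty):=E$, the \textit{spectrum} $\sigma(\Ac)$ consists of the points $\lambda\in\overline{\C}:=\C\cup\{\infty\}$ at which $\Ac(\lambda)$ is singular. We write $m_1(\lambda)$ for the length of a longest Jordan chain at $\lambda$ and put
\[
M(\Ac):=\sum_{\lambda\in\sigma(\Ac)}m_1(\lambda).
\]

The effect of rank one perturbations on the spectrum has been studied for matrices in \cite{K92,MMMPN21,RW12,T80} and, for generic perturbations of pencils, in \cite{DDM08}. The main result of Gernandt and Trunk \cite[Theorem 5.1]{GT17} states that $M(\Ac)$ eigenvalues, counted with multiplicities, can be prescribed by adding a pencil $\Pc(s)=(\alpha s-\beta)uv^*$ with $\alpha\neq0$, and that real data admit a real perturbation.

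The proof in \cite{GT17} uses a determinant identity to reduce the problem to the representation of polynomials through the resolvent. The representation is obtained by computing the resolvent block by block and extracting a basis from its entries, once for the complex and once for the real canonical form. Baraga\~na and Roca \cite{BR19} derive a more general result in another way. They reduce pencils to matrices by a change of the variable and apply the theorems of Thompson, Silva and Zaballa \cite{S88,T80,Z91} on invariant factors. If only the characteristic polynomial is prescribed, these theorems can be replaced by the exchange of a companion block, as in \cite{MMNP23}. This combination is the shortest earlier route known to us. It needs the rational canonical form, the comparison of that form with the Jordan form, and the transport of the multiplicities through the change of the variable and back.

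In this paper we work with the pencil as it is given. Let $m_{\Ac}(s)$ be the least common denominator of the entries of $\Ac(s)^{-1}$, and consider, for a suitable fixed $u$, the linear space of all polynomials $v^*m_{\Ac}(s)\Ac(s)^{-1}u$ with $v\in\C^n$. We make two observations.
\begin{itemize}
\item[\rm (i)] The space contains a polynomial of degree $M(\Ac)-1$ with no zero in $\sigma(\Ac)$.
\item[\rm (ii)] If a member vanishes at a point $t\notin\sigma(\Ac)$, then its quotient by $s-t$ is again a member.
\end{itemize}
Hence the space contains a polynomial of each degree below $M(\Ac)$, and therefore all polynomials of these degrees. No change of the variable, cyclic decomposition, companion matrix or real canonical form is needed. The Weierstra\ss\ form serves only to read the lengths of Jordan chains, in which the theorem is stated, as orders of zeros and poles.

The theorem, the representation of polynomials \cite[Lemma 5.4]{GT17} and the concluding determinant computation are due to Gernandt and Trunk. Our contribution is the proof of the representation by (i) and (ii). Property (ii) is a familiar idea in other settings. It is the division property of de Branges spaces \cite{dB68}, which appears in functional models for rank one perturbations of operators \cite{B18}, and it is a form of the backward shift invariance used in realization theory \cite{F76}. We are not aware of an earlier proof of the placement theorem along these lines.

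Section \ref{secchains} fixes the notation and Section \ref{secmain} contains the proof. The perturbation constructed there can vanish when the prescribed eigenvalues and multiplicities are the original ones, as can the one in \cite{GT17}. This degenerate case is settled in Section \ref{secrank}.

\section{Jordan chains and the resolvent of a matrix pencil}
\label{secchains}
Vectors $g_0\neq0,g_1,\ldots,g_{k-1}$ form a \textit{Jordan chain} of length $k$ at $\lambda\in\C$ if $(A-\lambda E)g_j=Eg_{j-1}$ for $0\leq j<k$, where $g_{-1}:=0$. At $\lambda=\infty$ the condition is $Eg_j=Ag_{j-1}$. The \textit{root subspace} $\Lc_\lambda(\Ac)$ is the span of all chains at $\lambda$.

By Weierstra\ss' theorem \cite[Chapter XII, \S 2]{G59}, there are invertible matrices $S,T$ such that
\begin{equation}\label{wnf}
S\Ac(s)T=\begin{pmatrix}sI_r-J&0\\0&sN-I_{n-r}\end{pmatrix},
\end{equation}
where $J$ and $N$ are Jordan matrices and $N$ is nilpotent. Under this transformation the chains at $\lambda\in\C$ become those of $J$ at $\lambda$, and the chains at $\infty$ become those of $N$ at $0$. Thus there are $\dim\ker\Ac(\lambda)$ Jordan blocks belonging to $\lambda$, their sizes add up to $\dim\Lc_\lambda(\Ac)$, and the largest size is $m_1(\lambda)$. We set $m_1(\lambda):=0$ for $\lambda\notin\sigma(\Ac)$. Taking determinants in \eqref{wnf} gives, with a constant $c\neq0$,
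\begin{equation}\label{mult}
\det\Ac(s)=c\prod_{\lambda\in\C}(s-\lambda)^{\dim\Lc_\lambda(\Ac)},\qquad
\dim\Lc_\infty(\Ac)=n-\deg\det\Ac(s).
\end{equation}
We introduce
\[
m_{\Ac}(s):=\prod_{\lambda\in\C}(s-\lambda)^{m_1(\lambda)},\qquad
Q(s):=m_{\Ac}(s)\Ac(s)^{-1},
\]
so that $\deg m_{\Ac}=M(\Ac)-m_1(\infty)$. If $E$ and $A$ are real, then conjugation maps the chains at $\lambda$ to those at $\overline{\lambda}$, hence $m_{\Ac}(s)$ and $Q(s)$ are real. The next proposition is the standard relation between chains and poles.

\begin{proposition}\label{poles}
The function $Q(s)$ is a matrix polynomial of degree exactly $M(\Ac)-1$, and $Q(\lambda)\neq0$ for every finite eigenvalue $\lambda$.
\end{proposition}
\begin{proof}
A nilpotent Jordan block $Z$ of size $k$ satisfies $Z^{k-1}\neq0$ and
\[
((s-\lambda)I_k-Z)^{-1}=\sum_{j=0}^{k-1}\frac{Z^j}{(s-\lambda)^{j+1}},\qquad
(sZ-I_k)^{-1}=-\sum_{j=0}^{k-1}s^jZ^j.
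\]
So, by \eqref{wnf}, $\Ac(s)^{-1}$ has a pole of order exactly $m_1(\lambda)$ at each finite eigenvalue $\lambda$, and $s^{1-m_1(\infty)}\Ac(s)^{-1}$ tends to a non-zero matrix as $s\to\infty$ (to $E^{-1}$ if $m_1(\infty)=0$). Multiplication by $m_{\Ac}(s)$ gives the assertion.
\end{proof}

\section{Placing eigenvalues by a rank one perturbation}
\label{secmain}
The following theorem is \cite[Theorem 5.1]{GT17}, with $\alpha=1$ and with the four cases of the multiplicity formula written as one.

\begin{theorem}\label{main}
Let $\Ac(s)=sE-A$ be regular, let $\mu_1,\ldots,\mu_l\in\overline{\C}$ be distinct and let $k_1,\ldots,k_l$ be positive integers with sum $M(\Ac)$. Put $k(\mu_i):=k_i$ and $k(\lambda):=0$ for all other $\lambda\in\overline{\C}$. Fix a real number $\beta\notin\sigma(\Ac)\cup\{\mu_1,\ldots,\mu_l\}$.
\begin{itemize}
\item[\rm (a)] There are $u,v\in\C^n$ such that, for $\Pc(s)=(s-\beta)uv^*$, the pencil $(\Ac+\Pc)(s)$ is regular,
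\begin{equation}\label{spec}
\sigma(\Ac+\Pc)=\{\mu_1,\ldots,\mu_l\}\cup\{\lambda\in\sigma(\Ac)~|~\dim\ker\Ac(\lambda)\geq2\},
\end{equation}
and, for all $\lambda\in\overline{\C}$,
\begin{equation}\label{dims}
\dim\Lc_\lambda(\Ac+\Pc)=\dim\Lc_\lambda(\Ac)-m_1(\lambda)+k(\lambda).
\end{equation}
\item[\rm (b)] If $E,A$ are real and $k(\overline{\lambda})=k(\lambda)$ for all $\lambda\in\C$, then $u$ and $v$ can be taken in $\R^n$.
\end{itemize}
\end{theorem}

The proof rests on one lemma.

\begin{lemma}\label{division}
There is $u\in\R^n$ such that every polynomial $p(s)$ with $\deg p<M(\Ac)$ has the form $p(s)=v^*Q(s)u$ with $v\in\C^n$. If $E$, $A$ and $p(s)$ are real, then $v$ can be taken in $\R^n$.
\end{lemma}
\begin{proof}
Let $C$ run through the leading coefficient of $Q(s)$ and the values $Q(\lambda)$ at the finite eigenvalues. By Proposition \ref{poles} these finitely many matrices are non-zero. Hence the product of the forms $w^TCu$ is a non-zero polynomial in the entries of $u$ and $w$, and we can fix $u,w\in\R^n$ at which it does not vanish. Then the linear space
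\[
V:=\{v^*Q(s)u~|~v\in\C^n\}
\]
contains the polynomial $p_0(s):=w^TQ(s)u$, which has degree $M(\Ac)-1$ and no zero in $\sigma(\Ac)$.

Suppose that $f(s)=v^*Q(s)u$ vanishes at some $t\in\C\setminus\sigma(\Ac)$, so that $v^*\Ac(t)^{-1}u=0$. We multiply the resolvent identity
\[
\Ac(s)^{-1}=\Ac(t)^{-1}-(s-t)\Ac(t)^{-1}E\Ac(s)^{-1}
\]
by $m_{\Ac}(s)v^*$ from the left and by $u$ from the right, and obtain
\[
\frac{f(s)}{s-t}=\bigl(-v^*\Ac(t)^{-1}E\bigr)Q(s)u\in V.
\]
Thus we can remove the linear factors of $p_0(s)$ one at a time without leaving $V$. This produces members of $V$ of the degrees $M(\Ac)-1,\ldots,1,0$, and they span all polynomials of degree less than $M(\Ac)$.

If $E$, $A$ and $p(s)$ are real, then so is $Q(s)u$, and $v$ can be replaced by its real part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the choice of $\beta$ there is $\gamma\neq0$ such that
\[
q(s):=\gamma\prod_{\mu_i\neq\infty}(s-\mu_i)^{k_i}\quad\text{satisfies}\quad q(\beta)=m_{\Ac}(\beta).
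\]
We have $\deg q=M(\Ac)-k(\infty)$ and $\deg m_{\Ac}=M(\Ac)-m_1(\infty)$. Hence $q(s)-m_{\Ac}(s)=(s-\beta)p(s)$ with $\deg p<M(\Ac)$. Write $p(s)=v^*Q(s)u$ by Lemma \ref{division}. The identity $\det(I_n+xy^*)=1+y^*x$ yields
\begin{equation}\label{det}
\det(\Ac+\Pc)(s)=\det\Ac(s)\,\bigl(1+(s-\beta)v^*\Ac(s)^{-1}u\bigr)=\det\Ac(s)\,\frac{q(s)}{m_{\Ac}(s)}.
\end{equation}
In particular, $(\Ac+\Pc)(s)$ is regular, and \eqref{mult} applies to both pencils. Comparing the orders of the zeros in \eqref{det} gives \eqref{dims} for $\lambda\in\C$, and comparing the degrees gives \eqref{dims} for $\lambda=\infty$. The right hand side of \eqref{dims} is positive precisely when $k(\lambda)>0$ or at least two Jordan blocks belong to $\lambda$. This is \eqref{spec}. In case (b) the polynomials $q(s)$ and $p(s)$ are real, so Lemma \ref{division} provides real $u$ and $v$.
\end{proof}

\section{Perturbations of rank exactly one}
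\label{secrank}
By \eqref{dims}, the pencil $\Pc(s)$ of Theorem \ref{main} is non-zero, and so has rank exactly one, unless $k(\lambda)=m_1(\lambda)$ for all $\lambda$. In that case nothing is to be moved and $\Pc(s)=0$ is a solution. For completeness we determine when a non-zero solution exists as well.

\begin{proposition}\label{exact}
In Theorem \ref{main}, let $k(\lambda)=m_1(\lambda)$ for all $\lambda\in\overline{\C}$. Then regularity, \eqref{spec} and \eqref{dims} can be achieved by some non-zero pencil $\Pc(s)=(\alpha s-\beta)uv^*$ with $\alpha\neq0$ and unrestricted $\beta$, real in case {\rm (b)}, with exactly two exceptions:
\begin{itemize}
\item[\rm (i)] $n=1$ and $E=0$;
\item[\rm (ii)] in case {\rm (b)} only, $n=2$ and the eigenvalues of $\Ac(s)$ are non-real complex numbers.
\end{itemize}
\end{proposition}
\begin{proof}
By \eqref{mult}, the requirement is that $\det(\Ac+\Pc)(s)$ be a non-zero constant multiple of $d(s):=\det\Ac(s)$. For $n=1$ and $E\neq0$ take $\Pc(s)=\Ac(s)$. For $n=1$ and $E=0$ every admissible $\Pc(s)$ raises the degree of the determinant.

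Let $n\geq2$ and let $g$ be an eigenvector at some $\lambda\in\sigma(\Ac)$. Put $u:=Eg$ if $\lambda\in\C$ and $u:=Ag$ if $\lambda=\infty$. Then $\Ac(s)g$ is a scalar polynomial times $u$, and $u\neq0$ by regularity. Any $v\neq0$ with $v^*g=0$ therefore satisfies $v^*\Ac(s)^{-1}u=0$, and by the first equality in \eqref{det} the pencil $\Pc(s)=suv^*$ leaves the determinant unchanged. For real $E,A$ we can take $v$ real if $n\geq3$, and also if $\lambda\in\R\cup\{\infty\}$, where $g$ can be chosen real. Then we replace $u$ by its real or imaginary part, whichever is non-zero.

In case (ii) the quadratic $d(s)$ is irreducible over $\R$. Assume that a real non-zero $\Pc(s)$ meets the requirement. The real polynomial vector $x(s):=d(s)\Ac(s)^{-1}u$ has degree at most one, and
\[
(\alpha s-\beta)v^Tx(s)=\det(\Ac+\Pc)(s)-d(s)
\]
is a constant multiple of $d(s)$. Irreducibility forces $v^Tx(s)=0$. As $n=2$, this means $x(s)=\pi(s)h$ with $h\in\R^2$ and a real polynomial $\pi(s)$ of degree at most one. Now $d(s)u=\pi(s)\Ac(s)h$ factors $d(s)$ over $\R$, a contradiction.
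\end{proof}

In these two cases, and only in these, the words ``rank one'' in the placement theorem have to be read as ``rank at most one''. The first exception disappears if $\alpha=0$ is admitted, since then $\Pc(s)=\Ac(s)$ is a solution.

\begin{thebibliography}{99}

\bibitem{BR19}
I.~Baraga\~na and A.~Roca, \emph{Weierstrass structure and eigenvalue placement of regular matrix pencils under low rank perturbations}, SIAM J. Matrix Anal. Appl. \textbf{40} (2019), 440--453; arXiv:2403.19666.

\bibitem{B18}
A.~Baranov, \emph{Spectral theory of rank one perturbations of normal compact operators}, arXiv:1804.02349, 2018.

\bibitem{dB68}
L.~de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, Englewood Cliffs, 1968.

\bibitem{DDM08}
F.~De Ter\'an, F.~M.~Dopico, and J.~Moro, \emph{Low rank perturbation of Weierstrass structure}, SIAM J. Matrix Anal. Appl. \textbf{30} (2008), 538--547.

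\bibitem{F76}
P.~A.~Fuhrmann, \emph{Algebraic system theory: an analyst's point of view}, J. Franklin Inst. \textbf{301} (1976), 521--540.

\bibitem{G59}
F.~R.~Gantmacher, \emph{The Theory of Matrices}, Vol.~II, Chelsea, New York, 1959.

\bibitem{GT17}
H.~Gernandt and C.~Trunk, \emph{Eigenvalue placement for regular matrix pencils with rank one perturbations}, SIAM J. Matrix Anal. Appl. \textbf{38} (2017), 134--154. Statement numbers refer to arXiv:1604.06671.

\bibitem{K92}
M.~Krupnik, \emph{Changing the spectrum of an operator by perturbation}, Linear Algebra Appl. \textbf{167} (1992), 113--118.

\bibitem{MMMPN21}
J.~Merzel, J.~Min\'a\v{c}, L.~Muller, F.~W.~Pasini, and T.~T.~Nguyen, \emph{Spectral perturbation by rank one matrices}, arXiv:2111.10624, 2021.

\bibitem{MMNP23}
J.~L.~Merzel, J.~Min\'a\v{c}, T.~T.~Nguyen, and F.~W.~Pasini, \emph{Spectral perturbation by rank $m$ matrices}, arXiv:2306.10253, 2023.

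\bibitem{RW12}
A.~C.~M.~Ran and M.~Wojtylak, \emph{Eigenvalues of rank one perturbations of unstructured matrices}, Linear Algebra Appl. \textbf{437} (2012), 589--600.

\bibitem{S88}
F.~C.~Silva, \emph{The rank of the difference of matrices with prescribed similarity classes}, Linear Multilinear Algebra \textbf{24} (1988), 51--58.

\bibitem{T80}
R.~C.~Thompson, \emph{Invariant factors under rank one perturbations}, Canad. J. Math. \textbf{32} (1980), 240--245.

\bibitem{Z91}
I.~Zaballa, \emph{Pole assignment and additive perturbations of fixed rank}, SIAM J. Matrix Anal. Appl. \textbf{12} (1991), 16--23.

\end{thebibliography}

\end{document}
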